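# THE CONFORMAL PLATE BUCKLING EQUATION: SYMMETRY, UNIQUENESS, AND THE FULL RANGE OF THE INTEGRAL CURVATURE

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** We study the system $-\Delta u=Ke^{2u}$, $-\Delta K=e^{2u}$ on $\mathbb R^2$, assuming only that $Ke^{2u}$ is integrable. We prove that the area is then finite, and that the possible values of the integral curvature $\kappa$ form exactly the set $[2\pi,4\pi)\cup(4\pi,\infty)$. A solution is radially symmetric if and only if $\kappa<4\pi$, and if and only if $K_+=o(|x|^2)$; the growth condition is sharp. For each $\kappa\in[2\pi,4\pi)$ the solution is unique up to translation and scaling. This settles both open problems posed by Chanillo and Kiessling, and removes two of the three hypotheses of their main theorem. It also shows that the endpoint $\kappa=2\pi$, which that theorem excludes, is attained.

## I. INTRODUCTION

Let $g=e^{2u}g_0$ be conformal to the Euclidean metric $g_0$ of $\mathbb R^2$, and let $\Delta_g=e^{-2u}\Delta$. The conformal plate buckling equation with unit load is
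$$\Delta_g^2u=1. \tag{1.1}$$
In terms of the Gauss curvature $K=-\Delta_gu$ it reads
$$-\Delta u=Ke^{2u},\qquad -\Delta K=e^{2u}. \tag{1.2}$$
By a *solution* we mean a pair $u,K\in C^2(\mathbb R^2)$ satisfying (1.2). Such a pair is smooth. Rigid motions and the *scalings* $(u,K)\mapsto(u(kx)+\ln k,\,K(kx))$ map solutions to solutions. They preserve the area and the integral curvature,
$$\alpha=\int_{\mathbb R^2}e^{2u}\,dx,\qquad \kappa=\int_{\mathbb R^2}Ke^{2u}\,dx.$$

Equation (1.1) was introduced by Chanillo and Kiessling [6], whose results we quote from the arXiv version. Their main theorem has three hypotheses: $\kappa$ is finite, $\alpha$ is finite, and the integrals of $K_+=\max\{K,0\}$ over unit discs are uniformly bounded. It asserts logarithmic asymptotics for $u$ and $K$, the bounds $2\pi<\kappa<4\pi$, and the identity $\alpha^2=2\kappa(4\pi-\kappa)$. They also constructed a radial solution for each $\kappa\in(2\pi,4\pi)$. They asked whether $\kappa$ determines $K^*=\max K$ (their Open Problem 1.3), and whether their hypotheses force radial symmetry (their Open Problem 1.4). We know of no later progress on either question.

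Our results have counterparts for equations with prescribed curvature. Chen and Li [7] classified the finite-area solutions for $K\equiv1$. For constant $Q$-curvature on $\mathbb R^4$, Lin [12] showed that a finite-volume solution is a logarithmic potential plus a polynomial, and that it is standard if it is $o(|x|^2)$. Solutions with an iterated logarithm at the lower end of the curvature range were found by Hyder and Martinazzi [11] and by Bernardini [2] for the curvature $1-|x|^p$.

Our only hypothesis is finite integral curvature, in the sense that
$$Ke^{2u}\in L^1(\mathbb R^2). \tag{1.3}$$

**Theorem 1.1:** *Let $u,K$ be a solution satisfying (1.3). Then $\alpha<\infty$, and there is a harmonic polynomial $H$ such that, uniformly as $|x|\to\infty$,*
$$K(x)=H(x)-\frac{\alpha}{2\pi}\ln|x|+o(1). \tag{1.4}$$
*Exactly one of the following holds.*

*(a) $H$ is constant, $u$ and $K$ are radially symmetric and decreasing about a common point, and*
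$$2\pi\le\kappa<4\pi,\qquad \alpha^2=2\kappa(4\pi-\kappa). \tag{1.5}$$

*(b) $H$ has degree $m\ge2$, and $\kappa>(m+2)\pi$.*

*Unless $\kappa=2\pi$, we also have*
$$u(x)=-\frac{\kappa}{2\pi}\ln|x|+C+o(1). \tag{1.6}$$

*Remarks:* 1. In case (b), $K\ge c|x|^m$ far out in some sector. The hypothesis on $K_+$ in [6] therefore forces case (a), and Open Problem 1.4 of [6] has an affirmative answer.

2. Some finiteness assumption is needed. If $u(r),K(r)$ is a radial solution, then $u(e^{x_1})+x_1$, $K(e^{x_1})$ is a nonradial solution whose curvature is bounded above.

The second theorem describes case (a) completely and answers Open Problem 1.3 of [6].

**Theorem 1.2:** *For each $\kappa\in[2\pi,4\pi)$ there is, up to translation and scaling, exactly one solution satisfying (1.3) with integral curvature $\kappa$. The map $\kappa\mapsto K^*=\max K$ is continuous and strictly increasing, and $K^*\ge4\pi/\alpha$. The solution with $\kappa=2\pi$ satisfies*
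$$e^{2u(x)}=\Big(\frac{3}{2\sqrt2}+o(1)\Big)\frac1{|x|^2(\ln|x|)^3}\qquad\text{as }|x|\to\infty. \tag{1.7}$$

*Remark:* The solution (1.7) meets all hypotheses of Theorem 1.1 of [6]. It is the single exception to the assertions $\kappa>2\pi$ and (1.6) made there. The expansion of $u$ in Corollary 2.2 of [6] involves $\int\ln|y|\,Ke^{2u}dy$, and for this solution that integral diverges.

The third theorem shows that case (b) occurs for every degree. The range of $(\kappa,\alpha)$ we obtain lies under the ellipse in (1.5), translated by $2\pi m$.

**Theorem 1.3:** *Let $m\ge2$ be an integer, and let $\kappa$ and $\alpha>0$ satisfy*
$$\alpha^2<2(\kappa-2\pi m)(2\pi m+4\pi-\kappa). \tag{1.8}$$
*Then there is a solution satisfying (1.3), with integral curvature $\kappa$ and area $\alpha$, for which $H=c_0+c_1\operatorname{Re}(x_1+ix_2)^m$ with $c_1>0$.*

The intervals $(2\pi m,2\pi m+4\pi)$, $m\geq 2$, cover $(4\pi,\infty)$. No solution in case (b) is radial, because a radial superharmonic function is bounded above. The three theorems therefore give the following.

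**Corollary 1.4:** *The integral curvatures of the solutions satisfying (1.3) form exactly the set $[2\pi,4\pi)\cup(4\pi,\infty)$. For such a solution the following are equivalent: (i) it is radially symmetric about some point; (ii) $\kappa<4\pi$; (iii) $K_+=o(|x|^2)$. In (iii), $o$ cannot be replaced by $O$.*

Two questions are left unanswered here.

**Open Problem 1.5:** *Which pairs $(\kappa,\alpha)$ occur in case (b)?*

**Open Problem 1.6:** *Do $\alpha<\infty$ and $K_+=o(|x|^2)$ together imply (1.3)?*

Section II proves Theorem 1.1 by potential theory and moving planes. Section III proves Theorem 1.2 by taking the enclosed area as independent variable, which leads to a scalar Dirichlet problem with a comparison principle. Section IV proves Theorem 1.3 by minimizing a scale-invariant functional.

## II. PROOF OF THEOREM 1.1.

Up to and including Proposition 2.6, $u,K$ is a solution satisfying (1.3). We put $\beta=\kappa/2\pi$ and write $\bar\phi(r)$ for the mean of $\phi$ over $|x|=r$. By (1.2),
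$$r\bar u'(r)=-\frac1{2\pi}\int_{B_r}Ke^{2u}\,dx,\qquad r\bar K'(r)=-\frac1{2\pi}\int_{B_r}e^{2u}\,dx. \tag{2.1}$$
Thus $r\bar u'$ is bounded and tends to $-\beta$, while $\bar K(r)\le-c\ln r$ for large $r$, with $c>0$.

We use the Brezis–Merle estimate [4] in the following form, which is immediate from Jensen's inequality. If $\Omega$ is bounded, $p>0$, and $p\|F\|_{L^1(\Omega)}\le2\pi$, then
$$\int_\Omega\exp\Big(\frac p{2\pi}\int_\Omega\big|\ln|x-y|\big|\,|F(y)|\,dy\Big)dx\le C(\Omega). \tag{2.2}$$

**Lemma 2.1:** *For bounded open sets $\Omega'\Subset\Omega$ there is $C=C(\Omega',\Omega)$ such that*
$$\|K\|_{L^2(\Omega')}\le C\Big(\int_\Omega|K|^{1/2}\Big)^2+C\int_\Omega e^{2u}.$$
*Moreover, $\big(\int_\Omega|K|^{1/2}\big)^2\le\int_\Omega|K|e^{2u}\int_\Omega e^{-2u}$.*

*Proof of Lemma 2.1:* In $\Omega$, write $K$ as a harmonic function $h$ plus the Newtonian potential of $e^{2u}1_\Omega$. The potential has $L^2(\Omega)$ norm at most $C\int_\Omega e^{2u}$. The Hardy–Littlewood inequality for harmonic functions [9, §9] states that $\sup_{\Omega'}|h|^{1/2}\le C\int_\Omega|h|^{1/2}$. This gives the first claim. The second is the Cauchy–Schwarz inequality. ∎

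The next lemma uses a standard doubling argument; cf. [15].

**Lemma 2.2:** *For all large $|x|$ we have $\int_{B_{|x|/10}(x)}e^{2u}\le1$.*

*Proof of Lemma 2.2:* Suppose this fails along a sequence $|x_k|\to\infty$. Define $\sigma(x)$ by $\int_{B_{\sigma(x)}(x)}e^{2u}=1$. Then $\sigma$ is positive and 1-Lipschitz, and $\sigma(x_k)<|x_k|/10$.

Start at $y=x_k$. As long as $B_{2\sigma(y)}(y)$ contains a point at which $\sigma<\sigma(y)/2$, move $y$ to such a point. All these discs lie in $B_{4\sigma(x_k)}(x_k)$, where $\sigma$ has a positive lower bound. So the process stops at some $y_k$.

Translate and scale $B_{\sigma(y_k)}(y_k)$ to $B_1$. Covering $B_2$ by discs of radius $1/2$ centered in $B_2$, we see that the resulting solutions satisfy
$$\int_{B_1}e^{2u_k}=1,\qquad\int_{B_2}e^{2u_k}\le C,\qquad\int_{B_2}|K_k|e^{2u_k}\to0.$$
Write $u_k=h_k+v_k$, where $v_k$ is the Newtonian potential of $K_ke^{2u_k}1_{B_2}$ and $h_k$ is harmonic in $B_2$. By (2.2), $\int_{B_2}e^{2|v_k|}\le C$. Hence $\int_{B_2}e^{h_k}\le C$, so $h_k\le C$ on $B_{7/4}$. Also $\sup_{B_1}h_k\ge-C$, since $\int_{B_1}e^{2u_k}=1$. Harnack's inequality gives $|h_k|\le C$ on $B_{3/2}$, and therefore $\int_{B_{3/2}}e^{-2u_k}\le C$.

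By Lemma 2.1, $K_k$ is bounded in $L^2(B_{5/4})$ and tends to zero in measure there. So $K_k\to0$ in $L^1(B_{5/4})$. If $0\le\chi\in C_c^\infty(B_{5/4})$ equals 1 on $B_1$, we reach the contradiction
$$1\le\int\chi e^{2u_k}=-\int K_k\Delta\chi\to0.\qquad∎$$

For smooth $F\in L^1(\mathbb R^2)$ put
$$L[F](x)=\frac1{2\pi}\int_{\mathbb R^2}\ln\frac{1+|y|}{|x-y|}\,F(y)\,dy.$$
Then $-\Delta L[F]=F$. Since $\big|\ln\frac{1+|y|}{1+|x-y|}\big|\le\ln(1+|x|)$, we have
$$\int_{B_1(x)}|L[F]|\le C\|F\|_{L^1}\ln(2+|x|). \tag{2.3}$$
Averaging the kernel over circles gives
$$L[F](x)-\overline{L[F]}(|x|)=\frac1{2\pi}\int\Gamma(x,y)F(y)\,dy,\qquad\Gamma(x,y)=\ln\frac{\max\{|x|,|y|\}}{|x-y|}. \tag{2.4}$$
The kernel $\Gamma$ is dilation invariant. It satisfies $|\Gamma|\le2\min\{|x|/|y|,|y|/|x|\}$ whenever this minimum is at most $1/2$.

**Lemma 2.3:** *The area is finite, $u-L[Ke^{2u}]$ is constant, and $H_0=K-L[e^{2u}]$ is a harmonic polynomial. Let $m$ be its degree, with $m=0$ for constants. Then*
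$$G(t)=(r^m+\ln r)\,r^2e^{2\bar u(r)},\qquad r=e^t,$$
*is integrable over $t>0$ and tends to zero as $t\to\infty$.*

*Proof of Lemma 2.3:* Average the harmonic function $u-L[Ke^{2u}]$ over unit discs. By Lemma 2.2, Jensen's inequality and (2.3), it is bounded above by $C\ln(2+|x|)$. Hence it is constant.

Let $\Omega'=\{1<|x|<2\}$ and $\Omega=\{1/2<|x|<4\}$. For $R\ge1$ put
$$u_R(x)=u(Rx)+\ln R,\quad K_R(x)=K(Rx),\quad\omega_R=R^2e^{2\bar u(R)},\quad\mu_R=\int_\Omega|K_R|e^{2u_R}.$$
By (2.1) and (2.4), for $x\in\Omega$,
$$|u(Rx)-\bar u(R)|\le C+\frac1{2\pi}\int_{1/4<|y|<8}\big|\ln|x-y|\big|\,|K_R|e^{2u_R}dy.$$
The mass of $|K_R|e^{2u_R}$ on the domain of integration tends to zero. So (2.2) for large $R$, and smoothness for bounded $R$, give
$$\|e^{\pm2u_R}\|_{L^2(\Omega)}\le C\omega_R^{\pm1}. \tag{2.5}$$
By Cauchy–Schwarz, $\int_\Omega e^{2u_R}$ is thus comparable to $\omega_R$. Lemma 2.2 shows that $\omega_R\le C$, and Lemma 2.1 yields
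$$\|K_R\|_{L^2(\Omega')}\le C\mu_R/\omega_R+C.$$
The left side is at least $c\ln R$ for large $R$, because $\bar K\le-c\ln r$. We can therefore absorb the last constant and obtain
$$c\,\omega_R\ln R\le\omega_R\|K_R\|_{L^2(\Omega')}\le C\mu_R\qquad\text{for large }R. \tag{2.6}$$
The numbers $\mu_R$ are summable over $R=2^j$. Hence so are the $\omega_R$, and $\alpha<\infty$.

By (2.1), $\omega_R\ge R^{-C}$ for large $R$. So (2.6) and (2.3) show that $\int_{B_R}|H_0|$ grows at most polynomially, and the harmonic function $H_0$ is a polynomial. If $m\ge1$, then (2.3) gives $\|K_R\|_{L^2(\Omega')}\ge cR^m$ for large $R$. In every case, (2.6) now implies $\sum_jG(j\ln2)<\infty$. Since $|G'|\le CG$, the lemma follows. ∎

**Lemma 2.4:** *The expansion (1.4) holds with $H=H_0+\mathrm{const}$. For $|x|=e^t\ge2$,*
$$|u(x)-\bar u(|x|)|\le Ce^{-t}+C\int_0^\infty e^{-|t-s|}G(s)\,ds. \tag{2.7}$$
*In particular, $u-\bar u\to0$ and $|x|^2e^{2u}\to0$ at infinity.*

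*Proof of Lemma 2.4:* We have $\|\Gamma(x,R\,\cdot)\|_{L^2(\Omega')}\le C\min\{|x|/R,R/|x|\}$. Suppose that
$$\|R^2F(R\,\cdot)\|_{L^2(\Omega')}\le CG(\ln R)\qquad\text{for }R\ge1. \tag{2.8}$$
Split the integral in (2.4) into $B_1$ and dyadic annuli, and apply Cauchy–Schwarz on each annulus. This bounds $|L[F]-\overline{L[F]}|$ by the right side of (2.7), which tends to zero.

By (2.5), $F=e^{2u}$ satisfies (2.8). By (2.6), $\int\ln(1+|y|)e^{2u}dy<\infty$, so that
$$\overline{L[e^{2u}]}(r)=-\frac\alpha{2\pi}\ln r+\mathrm{const}+o(1).$$
This proves (1.4). In particular $|K|\le C(r^m+\ln r)$ for $r\ge1$. Hence $F=Ke^{2u}$ also satisfies (2.8), which proves (2.7). ∎

The strict inequality in the next proposition is what excludes $\kappa=4\pi$.

**Proposition 2.5:** *If $m\ge1$, then $2\beta>m+2$ and $m\ge2$.*

*Proof of Proposition 2.5:* Let $M(t)=r^{m+2}e^{2\bar u(r)}$ with $r=e^t$, so that $M\le G\le2M$. Since $M$ is integrable and $M'/M\to m+2-2\beta$, we have $2\beta\ge m+2$.

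Suppose equality holds. By (2.1),
$$\frac{M'(t)}{M(t)}=\frac1\pi\int_{|x|>e^t}Ke^{2u}\,dx\to0. \tag{2.9}$$
Hence $M(s)\le Ce^{|s-t|/2}M(t)$ for all $s,t\ge0$. In particular $e^{-t/2}\le CM(t)$, and (2.7) gives $|u-\bar u|\le CM(t)$. Now $|K|\le Cr^m$, whereas $|\bar K|\le C(1+t)$ by (2.1). Therefore, for large $t$,
$$r^2\big|\overline{Ke^{2u}}\big|\le r^2e^{2\bar u}\big(|\bar K|+Cr^mM\big)\le CM\big((1+t)e^{-mt}+M\big)\le CM^2.$$
Inserting this in (2.9), we find $|M'/M|(t)\le C\int_t^\infty M^2$.

Since $M\to0$, there are arbitrarily large $t_0$ with $M(t_0)=\max_{t\ge t_0}M(t)=:M_0$. Put $\varepsilon=\int_{t_0}^\infty M$. Then $|M'/M|\le C\varepsilon M_0$ on $[t_0,\infty)$, whence
$$\varepsilon\ge\int_0^\infty M_0e^{-C\varepsilon M_0s}ds=\frac1{C\varepsilon}.$$
This is false for large $t_0$. Thus $2\beta>m+2$.

Now suppose $m=1$, and put $w=L[e^{2u}]$. The functions $e^{2u}$ and $F=Ke^{2u}$ lie in $L^1\cap L^\infty$, so $\nabla u$ and $\nabla w$ are bounded. Since the kernel $(x-y)/|x-y|^2$ is antisymmetric, $\int F\nabla u=\int e^{2u}\nabla w=0$. Both $F$ and
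$$\nabla F=(\nabla H+\nabla w)e^{2u}+2F\nabla u$$
are integrable. Hence $0=\int\nabla F=\alpha\nabla H$, contradicting $m=1$. ∎

For $m=0$ we use the method of moving planes [10, 7]. It applies because the system (1.2) is cooperative, whatever the sign of $K$.

**Proposition 2.6:** *If $m=0$, then $u$ and $K$ are radially symmetric and decreasing about a common point.*

*Proof of Proposition 2.6:* On $\Sigma_\lambda=\{x_1>\lambda\}$ put $x^\lambda=(2\lambda-x_1,x_2)$ and
$$U=u(x)-u(x^\lambda),\qquad V=K(x)-K(x^\lambda),\qquad Z_\lambda=\max\{U,V\}.$$
Both $U$ and $V$ vanish on $\partial\Sigma_\lambda$. By Lemma 2.4 and (2.1), they tend to zero at infinity. They satisfy
$$-\Delta U=cKU+e^{2u(x^\lambda)}V,\qquad-\Delta V=cU, \tag{2.10}$$
where $c=2\int_0^1e^{2u(x)-2sU(x)}ds$ is positive, and $c\le2e^{2u}$ wherever $U\ge0$.

*Claim: For each $\Lambda\ge0$ there is $R$ with the following property. If $\lambda\ge-\Lambda$ and $Z_\lambda\le0$ on $\Sigma_\lambda\cap B_R$, then $Z_\lambda\le0$ on $\Sigma_\lambda$.*

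To see this, let $\psi=(1+x_1-\lambda)^{1/2}$. If $Z_\lambda$ is positive somewhere, then $Z_\lambda/\psi$ attains a positive maximum at some $x\in\Sigma_\lambda$. Choose $W\in\{U,V\}$ with $W(x)=Z_\lambda(x)$. Then $W/\psi$ is also maximal at $x$. So at this point, using (2.10),
$$\frac1{4(1+x_1-\lambda)^2}=\frac{-\Delta\psi}\psi\le\frac{-\Delta W}W\le(2+2K_+)e^{2u}.$$
The left side is at least $\frac14(1+|x|+\Lambda)^{-2}$. The right side is $o(|x|^{-2})$ by Lemma 2.4. This bounds $|x|$ in terms of $\Lambda$ and proves the claim.

By the claim, $Z_\lambda\le0$ for all large $\lambda$. Let $\lambda_*$ be the infimum of those $\lambda$ for which $Z_\mu\le0$ for all $\mu\ge\lambda$. It is finite because $u\to-\infty$ at infinity.

At $\lambda=\lambda_*$ we have $U,V\le0$, and so $-\Delta U\le cKU$. Suppose $U\not\equiv0$. Apply the strong maximum principle and Hopf's lemma, first to $U$ and then to $V$. They give $U,V<0$ in $\Sigma_{\lambda_*}$, and $\partial_1u,\partial_1K<0$ on its boundary. For any fixed $R$ it follows that $Z_\lambda\le0$ on $\Sigma_\lambda\cap B_R$ for all $\lambda$ near $\lambda_*$. By the claim, this contradicts the definition of $\lambda_*$. Hence $U\equiv0$, and then $V\equiv0$ by (2.10).

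Thus in every direction $u$ and $K$ have a common line of symmetry, and they decrease away from it. All these lines pass through the centroid of the compact set $\{u\ge u(0)-1\}$. The proposition follows. ∎

For a solution that is radial about the origin we pass, as in [6], to $t=\ln r$ and $\xi=u+t$. We also put $a=\frac1{2\pi}\int_{B_r}e^{2u}$. With dots denoting $t$-derivatives, (1.2) becomes
$$\ddot\xi=-Ke^{2\xi},\qquad\dot K=-a,\qquad\dot a=e^{2\xi}. \tag{2.11}$$
These equations have the first integral
$$\dot\xi^2+Ke^{2\xi}+\tfrac12a^2=1, \tag{2.12}$$
whose value is found by letting $t\to-\infty$.

**Lemma 2.7:** *Every radial solution satisfies (1.3) and (1.5), and $e^\xi\to0$ as $t\to\infty$.*

*Proof of Lemma 2.7:* By (2.11), $K\le-1$ on some interval $[t_0,\infty)$, and there $\ddot\xi\ge e^{2\xi}$. If $\dot\xi(t_1)\ge0$ for some $t_1\ge t_0$, then $\dot\xi>0$ and $\dot\xi^2\ge e^{2\xi}-e^{2\xi(t_1)}$ for $t>t_1$. This forces blow-up in finite time.

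So $\dot\xi$ is negative and increasing on $[t_0,\infty)$, and
$$\int_{t_0}^\infty e^{2\xi}dt\le\int_{t_0}^\infty|K|e^{2\xi}dt=\int_{t_0}^\infty\ddot\xi\,dt<\infty.$$
Thus (1.3) holds, $e^\xi\to0$, and $\dot\xi\to1-\beta\le0$. By (2.12), $Ke^{2\xi}$ has a limit, which is zero by integrability. Hence $(\beta-1)^2+\frac12(\alpha/2\pi)^2=1$. Together with $\beta\ge1$ and $\alpha>0$, this is (1.5). ∎

It remains to prove (1.6). If $\kappa\ne2\pi$, then $2\beta>m+2$ in both cases (a) and (b). By (2.1) and Lemma 2.4, $Ke^{2u}=O(|x|^{-2-\delta})$ for some $\delta>0$. Thus $r\bar u'=-\beta+O(r^{-\delta})$. Since $u-\bar u\to0$, (1.6) follows, and Theorem 1.1 is proved. ∎

## III. PROOF OF THEOREM 1.2.

By Theorem 1.1 we need only consider solutions that are radial about the origin. Put $A=\alpha/2\pi$. By (1.5), $\kappa\mapsto A$ is a decreasing homeomorphism from $[2\pi,4\pi)$ onto $(0,\sqrt2\,]$.

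We regard $f=e^\xi$ as a function of $a\in(0,A)$, the usual area coordinate on a surface of revolution. Primes now denote $a$-derivatives. By (2.11), $ff'=\dot\xi$ and $(ff')'=-K$. Hence $f^3f''=-Ke^{2\xi}-\dot\xi^2$. So (2.12) and Lemma 2.7 give
$$-f''=q\,f^{-3}\ \text{ and }\ f>0\ \text{ in }(0,A),\qquad f(0)=f(A)=0, \tag{3.1}$$
where $q(a)=1-a^2/2$. Moreover,
$$f(a)^2=2a-K^*a^2+o(a^2)\qquad\text{as }a\to0. \tag{3.2}$$

Problem (3.1) is a singular Dirichlet problem of the kind studied in [8]. A *subsolution* on an interval is a function that is continuous on the closure, positive and $C^2$ in the interior, and satisfies $-f''\le qf^{-3}$. A *supersolution* satisfies the reverse inequality.

**Lemma 3.1:** *Let $f_1$ be a subsolution and $f_2$ a supersolution on an open subinterval of $(0,\sqrt2)$. If $f_1\le f_2$ at the endpoints, then $f_1\le f_2$ throughout.*

*Proof of Lemma 3.1:* At a positive interior maximum of $f_1-f_2$ we would have $(f_1-f_2)''\ge q(f_2^{-3}-f_1^{-3})>0$. ∎

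**Lemma 3.2:** *For each $A\in(0,\sqrt2\,]$, problem (3.1) has exactly one solution $f_A$. It satisfies*
$$f_A^2\le2a(A-a)/A\ \text{ on }(0,A),\qquad f_A^2\ge a/2\ \text{ on }(0,A/4). \tag{3.3}$$
*If $A_n\to A$ in $(0,\sqrt2\,]$, then $f_{A_n}\to f_A$ in $C^2_{\rm loc}(0,A)$.*

*Proof of Lemma 3.2:* Uniqueness follows from Lemma 3.1.

The function $F_{c,B}=\big(2\sqrt c\,a(B-a)/B\big)^{1/2}$ solves $-F''=cF^{-3}$ on $(0,B)$. Hence $F_{1,A}$ is a supersolution. Since $q\ge(A-a)/\sqrt2$, the function $\delta\sin(\pi a/A)$ is a subsolution for small $\delta>0$, locally uniformly in $A$. By Lemma 3.1 it lies below $F_{1,A}$.

On $[\varepsilon,A-\varepsilon]$ the method of sub- and supersolutions provides a solution of the differential equation between these two barriers. Letting $\varepsilon\to0$ and using the Arzelà–Ascoli theorem, we obtain a solution of (3.1) obeying the upper bound in (3.3). The same compactness argument, with uniqueness, proves the last assertion.

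Finally, $q\ge3/4$ on $(0,A/2)$. So $f_A\ge F_{3/4,A/2}$ there, which gives the lower bound. ∎

**Proposition 3.3:** *For each $A\in(0,\sqrt2\,]$, the function $f_A$ arises from a radial solution of area $2\pi A$. This solution is unique up to scaling.*

*Proof of Proposition 3.3:* The function $\phi=f_A^2$ satisfies $2\phi\phi''-\phi'^2=2a^2-4$, and hence $\phi\phi'''=2a$. (The last equation also governs source-type solutions of a thin film equation [3].) By (3.3), $\phi'''$ is bounded near $0$. So $\phi\in C^2[0,A)$ and $\phi'(0)=2$. Define
$$t=\int_{A/2}^a\frac{ds}{\phi(s)},\qquad\xi=\tfrac12\ln\phi,\qquad K=-\tfrac12\phi''.$$
By (3.3), $t$ ranges over all of $\mathbb R$. Since $d/dt=\phi\,d/da$, the equations (2.11) hold. Thus $u=\xi-t$ and $K$ solve (1.2) on $\mathbb R^2\setminus\{0\}$.

Both $K$ and $du/da=(\phi'-2)/(2\phi)$ are bounded near $a=0$. So $u$ and $K$ are bounded near the origin, and the singularity there is removable. The area is $2\pi\int\phi\,dt=2\pi A$.

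Conversely, any radial solution of area $2\pi A$ has $f=f_A$. Then $dt=da/f_A^2$ determines $t$ up to an additive constant, which amounts to a scaling. ∎

This proves the existence and uniqueness assertions of Theorem 1.2.

**Lemma 3.4:** *$K^*$ is a continuous, strictly decreasing function of $A$, and $K^*\ge2/A$.*

*Proof of Lemma 3.4:* The lower bound follows from (3.2) and (3.3).

If $A_1<A_2$, then $f_{A_1}\le f_{A_2}$ on $[0,A_1]$ by Lemma 3.1. So $K_1^*\ge K_2^*$ by (3.2). Suppose equality holds, and scale so that $u_1(0)=u_2(0)$. The two solutions then solve the same regular radial initial value problem. Hence they coincide, contrary to $A_1<A_2$.

For continuity, fix a small $a_0>0$ and write
$$K^*=-\tfrac12\phi''(a_0)+\int_0^{a_0}\frac{a\,da}{\phi(a)}.$$
Lemma 3.2 and dominated convergence apply to the right side. ∎

**Lemma 3.5:** *For $A=\sqrt2$, the asymptotic formula (1.7) holds.*

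*Proof of Lemma 3.5:* Put $s=\sqrt2-a$, so that $q=s(\sqrt2-s/2)$. Let $c_*=(16\sqrt2/3)^{1/4}$. Then $c_*s^{3/4}$ is a supersolution on the whole interval. For $0<c<c_*$ and sufficiently small $s_0$, the function $c(s^{3/4}-s_0^{-1/4}s)$ is a subsolution on $0<s<s_0$, and it vanishes at both ends.

Lemma 3.1 therefore gives $f/s^{3/4}\to c_*$ as $s\to0$. Consequently
$$\frac d{dt}s^{-1/2}=\tfrac12s^{-3/2}f^2\to\tfrac12c_*^2,$$
and
$$r^2e^{2u}=f^2\sim c_*^2\big(\tfrac12c_*^2t\big)^{-3}=\frac3{2\sqrt2}\,t^{-3}.\qquad∎$$

All assertions of Theorem 1.2 are now established. ∎

## IV. PROOF OF THEOREM 1.3.

We write $z=x_1+ix_2=e^{t+i\theta}$, and in this section we regard circular means as functions of $t$. Put $\beta=\kappa/2\pi$, $\gamma=\alpha^2/8\pi^2$ and $\epsilon=m+2-\beta$. Then (1.8) says that
$$m<\beta<m+2,\qquad0<\gamma<\epsilon(\beta-m)<2\epsilon.$$
The same interval for $\beta$ was found by Poliakovsky and Tarantello [16] for radial solutions of $-\Delta u=(1+|x|^m)e^{2u}$. Define
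$$\beta_1=\frac{\beta(\beta-2)+\gamma}m,\qquad\beta_0=\beta-\beta_1,\qquad b=2-\frac\gamma{\beta_0},\qquad\frac1p=1-\frac\gamma{2m\beta_0}.$$
We have $\beta_1>0$ and $\beta_0=(\beta\epsilon-\gamma)/m>\epsilon>\gamma/2$. Hence $0<b<2$ and $1<p<2$. It also follows that
$$\beta_1<\beta-\epsilon=2\beta-m-2,\qquad p\beta_0+\beta_1=\beta+\frac{\gamma p}{2m}<\beta+\epsilon\le2m. \tag{4.1}$$

Let $\mathcal X$ be the set of functions $u=v-\beta\max\{t,0\}$, where $v\in H^1_{\rm loc}(\mathbb R^2)$, $\nabla v\in L^2(\mathbb R^2)$, and $v$ is invariant under rotation by $2\pi/m$. For $u\in\mathcal X$ define $X,Y\geq0$ and $E$ by
$$X^2=\int_{\mathbb R}\dot{\bar v}^2dt,\qquad Y^2=\frac1{2\pi}\int|\nabla(v-\bar v)|^2dx,\qquad E=X^2+Y^2+2\beta\bar v(0).$$
Note that $X^2+Y^2=\frac1{2\pi}\int|\nabla v|^2$. Further, let
$$I_0=\int e^{2u}dx,\qquad I_1=\int\operatorname{Re}(z^m)e^{2u}dx,\qquad\rho=\frac{e^{2u}}{I_0},$$
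$$P(x)=\int\ln\frac1{|x-y|}\,\rho(y)\,dy,\qquad D=\int P\rho\,dx.$$
These quantities are finite by Lemma 4.1 below. We shall minimize
$$J(u)=E-\beta_0\ln I_0-\beta_1\ln I_1-\gamma D$$
over $\mathcal X_+=\{u\in\mathcal X:I_1>0\}$. This set is nonempty: take $v=\chi(t)\cos m\theta$ with a nonnegative bump function $\chi$.

The functional $J$ is invariant under $u\mapsto u+\mathrm{const}$. It is also invariant under $u(t,\theta)\mapsto u(t-s,\theta)$. Indeed, the formula
$$E=Y^2+\lim_{T\to\infty}\Big(\int_{-\infty}^T\dot{\bar u}^2dt+2\beta\bar u(T)+\beta^2T\Big)$$
shows that this shift adds $\beta^2s$ to $E$. It adds $2s$ to $\ln I_0$, $(m+2)s$ to $\ln I_1$, and $-s$ to $D$. So $J$ changes by $(\beta^2-2\beta-m\beta_1+\gamma)s=0$.

We need two sharp inequalities. Onofri's inequality [14] states that
$$\frac1\pi\int_{\mathbb R^2}\frac{e^{2\psi}\,dx}{(1+|x|^2)^2}\le\exp\Big(\frac1{4\pi}\int_{\mathbb R^2}|\nabla\psi|^2dx\Big) \tag{4.2}$$
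whenever $\nabla\psi\in L^2$ and $\int\psi\,(1+|x|^2)^{-2}dx=0$. The logarithmic Hardy–Littlewood–Sobolev inequality [1, 5] states that
$$2\iint\ln\frac1{|x-y|}\,\varrho(x)\varrho(y)\,dx\,dy\le\int\varrho\ln\varrho\,dx+1+\ln\pi \tag{4.3}$$
for probability densities $\varrho$ on $\mathbb R^2$ with finite entropy and finite logarithmic moment. As in Moser's work on even functions [13], symmetry will improve the constants.

For $\ell\ge1$ and $0<c<2\beta$ put
$$N_{\ell,c}=\frac1\ell\ln\int_{\mathbb R}\int_0^{2\pi}e^{\ell(2u+ct)}d\theta\,dt,\qquad S_c=\sup_t\,\big(2\bar u(t)+ct\big).$$

**Lemma 4.1:** *If $u\in\mathcal X$ and $\bar u(0)=0$, then $0\le S_c\le CX^2$ and*
$$N_{\ell,c}\le S_c+\frac\ell{2m}Y^2+\ln(1+X^2)+C, \tag{4.4}$$
*with $C$ independent of $u$. On this set of functions, $I_0$, $I_1$ and $D$ are finite, and they are sequentially continuous under weak $L^2$ convergence of $\nabla v$.*

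*Proof of Lemma 4.1:* For $j\in\mathbb Z$ define $\psi$ by $\psi(e^{-mj}z^m)=\ell(v-\bar v)(z)$. It has zero mean on circles about the origin, and its Dirichlet integral is $2\pi\ell^2Y^2/m$. By (4.2),
$$\int_j^{j+1}\int_0^{2\pi}e^{2\ell(v-\bar v)}d\theta\,dt\le Ce^{\ell^2Y^2/2m}.$$
With $c'=\min\{c,2\beta-c\}$, the bound $|\bar v(t)|\le X|t|^{1/2}$ gives
$$2\bar u+ct\le2X|t|^{1/2}-c'|t|. \tag{4.5}$$
Thus $0\le S_c\le X^2/c'$. The right side of (4.5) is at most $-c'|t|/2$ once $|t|\ge16X^2/c'^2$. Therefore
$$\sum_j\sup_{[j,j+1]}e^{\ell(2\bar u+ct)}\le C(1+X^2)e^{\ell S_c},$$
and (4.4) follows.

Apply (4.4) with $(\ell,c)=(1,2)$, $(3,2/3)$ and $(1,m+2+\delta)$, for small $\delta>0$. This bounds $\int e^{6u}$ and $\int(1+|x|^{m+\delta})e^{2u}$ in terms of $X$ and $Y$. If $\nabla v_n\rightharpoonup\nabla v$, then $v_n\to v$ in $L^2_{\rm loc}$ by Rellich's theorem. By the bounds just obtained and Vitali's theorem, $e^{2u_n}\to e^{2u}$ in $L^2$ and in $L^1((1+|x|^m)dx)$. This gives the assertions about $I_0$ and $I_1$. Those about $D$ follow from
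$$\big|\ln|x-y|\big|\le\big(-\ln|x-y|\big)_++\ln(1+|x|)+\ln(1+|y|).\qquad∎$$

**Lemma 4.2:** *On $\mathcal X$ we have $\beta_0\ln I_0+\gamma D\le\beta_0N_{p,b}+C$.*

*Proof of Lemma 4.2:* The image of $\rho\,dx$ under $z\mapsto z^m$ has density $\varrho$ given by $\varrho(z^m)=\rho(z)/(m|z|^{2m-2})$. We have $\ln|z^m-\zeta^m|=\sum_{\omega^m=1}\ln|z-\omega\zeta|$, and $\rho$ is invariant under rotation by $2\pi/m$. So the double integral in (4.3) equals $mD$. By (4.3) and Jensen's inequality,
$$2mD\le\int\rho\ln\big(|x|^{2-2m}\rho\big)dx+C\le\frac1{p-1}\ln\int|x|^{(2-2m)(p-1)}\rho^p\,dx+C.$$
Since $2+(2-2m)(p-1)=pb$, the right side equals $\frac p{p-1}(N_{p,b}-\ln I_0)+C$. Multiply by $\gamma/2m=\beta_0(p-1)/p$. ∎

**Proposition 4.3:** *$J$ attains its infimum on $\mathcal X_+$.*

*Proof of Proposition 4.3:* Let $u\in\mathcal X_+$. By (4.5), the function $2\bar u+bt$ attains its supremum. Using the two invariances of $J$, we normalize $u$ so that this happens at $t=0$ and $\bar u(0)=0$. Then $S_b=0$.

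For $t\le0$ we have $2\bar u+(m+2)t\le2\bar u+bt\le0$. For $t\ge0$,
$$2\bar u+(m+2)t\le2X\sqrt t-(2\beta-m-2)t\le\frac{X^2}{2\beta-m-2}.$$
This bounds $S_{m+2}$. Since $\ln I_1\le N_{1,m+2}$, Lemmas 4.1 and 4.2 yield
$$J(u)\ge\Big(1-\frac{\beta_1}{2\beta-m-2}\Big)X^2+\Big(1-\frac{p\beta_0+\beta_1}{2m}\Big)Y^2-\beta\ln(1+X^2)-C.$$
Both coefficients in parentheses are positive by (4.1). So $J$ is bounded below, and $\nabla v_n$ is bounded in $L^2$ along a normalized minimizing sequence.

Pass to a weakly convergent subsequence, with limit $u\in\mathcal X$. By Lemma 4.1, $I_0$, $I_1$ and $D$ converge to their values at $u$. Since $J(u_n)$ is bounded above and $\beta_1>0$, we have $I_1(u)>0$. As $E$ is weakly lower semicontinuous, $u$ is a minimizer. ∎

Let $u$ be a minimizer, and add a constant so that $I_0=\alpha$. For $\varphi\in C_c^\infty(\mathbb R^2)$ invariant under rotation by $2\pi/m$, the first variations of $E$ and $D$ are
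$$\frac1\pi\int\nabla v\cdot\nabla\varphi+2\beta\bar\varphi(0)=\frac1\pi\int\nabla u\cdot\nabla\varphi\qquad\text{and}\qquad4\int(P-D)\rho\varphi.$$
Hence $\int\nabla u\cdot\nabla\varphi=\int Ke^{2u}\varphi$, where
$$K=\frac{2\pi\beta_0}\alpha+\frac{2\pi\beta_1}{I_1}\operatorname{Re}z^m+\frac{4\pi\gamma}\alpha(P-D). \tag{4.6}$$
Since $u$ and $K$ are invariant under the same rotation, averaging extends this identity to all test functions. Thus $-\Delta u=Ke^{2u}$. From $-\Delta P=2\pi\rho$ we get
$$-\Delta K=\frac{8\pi^2\gamma}{\alpha^2}e^{2u}=e^{2u}.$$
As $e^{2u}\in L^3$, elliptic regularity shows that $u$ and $K$ are smooth.

The bounds in the proof of Lemma 4.1 give $P=O(\ln(2+|x|))$ and $Ke^{2u}\in L^1$. Integrating (4.6) against $e^{2u}$, we obtain
$$\int Ke^{2u}dx=2\pi(\beta_0+\beta_1)=\kappa.$$
Finally, comparing (4.6) with (1.4) shows that $H=c_0+c_1\operatorname{Re}z^m$ with $c_1=2\pi\beta_1/I_1>0$. This proves Theorem 1.3. ∎
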